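\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\spr}{\mathcal B_e}
\newcommand{\fix}{\mathcal B_e^{gr}}
\newcommand{\uM}{\underline M}
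\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\IFl}{IFl}

\title{Exceptional collections and finite models for fixed point loci of Springer fibers beyond four rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $e$ be a nilpotent element of a reductive Lie algebra, and let $\fix$ be the fixed locus of the Jacobson--Morozov torus in its Springer fiber. For symplectic and orthogonal partitions with at most four rows, Hoang constructed full exceptional collections on $\fix$ and showed that they reproduce the centrally extended finite set $Y_e$. We prove three results with no bound on the number of rows. For every $e$, we decompose $Y_e$ according to the components of $\fix$. Each part is the only possible finite model of the corresponding variety, and it is a finite model up to odd index. In type A, we construct a full exceptional collection on $\fix$ for every $e$. In types B, C and D, we construct one compatible with the reductive centralizer when the parts with orthogonal multiplicity spaces are equal with at most one exception, and the other parts are equal. The existence of such collections for arbitrary partitions in types B, C and D remains open.
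\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Springer fibers and the set $Y_e$}\label{intro1}
Let $G$ be a connected reductive group over $\bC$, and let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple in its Lie algebra $\fg$, with centralizer $Q_e$. The one-dimensional torus $T_e$ defined by $h$ acts on the Springer fiber $\spr$. We write $\fix$ for its fixed locus.

The element $h$ also defines a parabolic subgroup $P$. We write $X_\alpha$ for the nonempty intersections of $\fix$ with the $P$-orbits in the flag variety. They are smooth, projective, $Q_e$-stable unions of components of $\fix$ \cite{DLP}. In classical types, $\alpha$ is the tuple of $T_e$-weights on the successive quotients of a flag, and $X_\alpha$ is the variety $(\fix)_\alpha$ of \cite{Hoang}.

Bezrukavnikov and Mirkovi\'c \cite{BM} constructed a tilting bundle $\cE$ on the Springer resolution $\widetilde\cN$ of the nilpotent cone $\cN$. We take it to be $G$-equivariant. With $\mathcal A=\End(\cE)^{op}$, it gives an $\cO(\cN)$-linear equivalence
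\begin{equation}\label{BM}
R\Hom(\cE,-):D^b(\widetilde\cN)\xrightarrow{\ \sim\ }D^b(\mathcal A\text{-mod}).
\end{equation}
Let $Y_e$ be the set of simple modules of the fiber $\mathcal A_e$. The action of $Q_e$ on $\mathcal A_e$ makes $Y_e$ a centrally extended $Q_e$-set: each point $y$ carries a Schur multiplier $\psi_y$ of its stabilizer. This set labels simple modules of $\fg$ in large characteristic, and it describes a summand of the asymptotic Hecke algebra. We refer to \cite[Section 1]{Hoang} for these connections.

For orthogonal Lie algebras we follow \cite{Hoang}: we use the group $O(V)$ and the variety of all maximal isotropic flags. The bundle $\cE$ is then induced from $SO(V)$, and the arguments of Section 2 apply unchanged.

\subsection{Finite models and exceptional collections}\label{intro2}
Let $A$ be a finite abelian group. Following \cite[Section 3.1]{Hoang}, a centrally extended $A$-set $Y$ is a \emph{finite model} of an $A$-variety $X$ if there are $A$-equivariant isomorphisms
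\[
K_0^B(X)\cong K_0(\Sh^B(Y)),\qquad B\subset A,
\]
that commute with the forgetful maps. An exceptional collection is \emph{compatible} with a group action if the group permutes its objects up to isomorphism. By a theorem of Elagin \cite{Elagin}, a compatible full exceptional collection gives a finite model, called its \emph{categorical finite model} \cite[Section 7.2]{Hoang}.

For $\fg=\mathfrak{sp}(V)$ or $\mathfrak{so}(V)$, Hoang chooses an elementary abelian $2$-group $A_e\subset Q_e$ that detects the centrally extended structure of $Y_e$. His main theorem \cite[Section 7.4]{Hoang} assumes that the partition $\lambda$ of $e$ has at most four parts, and makes three assertions.
\begin{enumerate}
\item[(E)] Each $X_\alpha$ has a full exceptional collection compatible with $Q_e$.
\item[(U)] The $A_e$-finite models of $X_\alpha$, $\fix$ and $\spr$ are unique.
\item[(S)] The set $Y_e$ is the disjoint union of the finite models of the $X_\alpha$.
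\end{enumerate}
He conjectures that finite models of the $X_\alpha$ exist, are unique and satisfy (S) for every $\lambda$. This is a weaker form of a conjecture of Lusztig \cite[1.3]{Lusztig}.

Several related results are known. Bezrukavnikov, Karpov and Krylov \cite{BKK} identify the summand of the asymptotic Hecke algebra with $K_0^{Q_e}(\fix\times\fix)$ as a ring; they note an independent proof by Propp. For $e=0$, assertion (E) concerns flag varieties. See Kapranov \cite{Kapranov} for type A, and Samokhin and van der Kallen \cite{SvdK} for all types and all parabolic subgroups. In type A the $X_\alpha$ are flag varieties of rigid quiver representations. Cell decompositions and Chow groups of rigid quiver Grassmannians are studied in \cite{CEFR}. We are not aware of earlier full exceptional collections on the $X_\alpha$ for arbitrary $e$ in type A.

\subsection{Content of the paper}
Section 2 concerns (U) and (S). It makes no assumption on $G$ or $e$.

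\begin{thm*}[Theorem \ref{models}]
Let $A\subset Q_e$ be an elementary abelian $2$-group. There is a decomposition $Y_e=\bigsqcup_\alpha Y_\alpha$ such that $Y_\alpha$ is a finite model of $X_\alpha$ up to odd index. Every finite model of $X_\alpha$ is isomorphic to $Y_\alpha$. The set $Y_e$ is the unique finite model of $\spr$ and of $\fix$.
\end{thm*}

Thus (U) holds for all partitions, and (S) holds whenever the finite models exist. In Section 3 we prove (E) in type A.

\begin{thm*}[Corollary \ref{typeA}]
For every nilpotent $e\in\mathfrak{gl}_n$, each $X_\alpha$ has a full exceptional collection compatible with $Q_e$.
\end{thm*}

The proof works for flag varieties of any rigid representation of a quiver of type A. It uses one semiorthogonal decomposition of Halpern-Leistner \cite{HL} for each row of $\lambda$. The main point is that all of them preserve a single subcategory of polynomial objects.

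In Section 4 we return to types B, C and D. Call a part of $\lambda$ \emph{orthogonal} if it is even for $\mathfrak{sp}(V)$ or odd for $\mathfrak{so}(V)$. Call it \emph{symplectic} otherwise.

\begin{thm*}[Theorem \ref{hook}]
Suppose that the symplectic parts of $\lambda$ are equal, and that the orthogonal parts are equal with at most one exception. Then (E), (U) and (S) hold.
\end{thm*}

These results fall short of the statement one would most like, namely (E) for every $\lambda$ in types B, C and D. We do not prove it, and we do not remove the odd index from the first theorem. Section 5 describes both gaps.

\section{Finite models for arbitrary nilpotent elements}
In this section $A$ is an elementary abelian $2$-group. We record a centrally extended $A$-set $Y$ by a semisimple algebra $R_Y$ with an action of $A$, whose simple modules are the points of $Y$. Then $\Sh^B(Y)$ is the category of $B$-equivariant $R_Y$-modules. For example, $R_{Y_e}$ is the quotient of $\mathcal A_e$ by its radical.

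A Schur multiplier of a subgroup $H\subset A$ is the same as an alternating $\bZ/2$-valued form on $H$. The orbit of a point $y$ is determined up to isomorphism by the pair $(A_y,\psi_y)$, where $A_y$ is the stabilizer.

\subsection{Uniqueness}
We define \emph{$2$-adic finite models} as in Section \ref{intro2}, after tensoring all K-groups with the ring $\bZ_2$ of $2$-adic integers. A finite model is in particular a $2$-adic one.

\begin{pro}\label{unique}
An $A$-variety has at most one $2$-adic finite model, up to isomorphism.
\end{pro}

\begin{proof}
Let $Y$ be a centrally extended set. Put $L=K_0(\Sh(Y))\otimes\bZ_2=\bZ_2[Y]$. For $B\subset A$, let $L_B\subset L$ be the image of the forgetful map from $K_0(\Sh^B(Y))\otimes\bZ_2$. It suffices to recover $Y$ from the $A$-module $L$ and its submodules $L_B$.

\textbf{Step 1.} The irreducible projective representations of $B\cap A_y$ with multiplier $\psi_y$ all have the same dimension $n_y$. It is a power of $2$, and it equals $1$ exactly when $\psi_y$ vanishes on $B\cap A_y$. The module $L_B$ is spanned by the elements $n_y\sum_{y'\in By}y'$.

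\textbf{Step 2.} Fix $H\subset A$ and form the Brauer quotient (see \cite{Broue})
\[
L(H)=L^H\Big/\Big(2L^H+\sum_{H'\subsetneq H}\operatorname{tr}_{H'}^H L^{H'}\Big).
\]
The sums over $H$-orbits form a basis of $L^H$, and those with more than one term are transfers. Hence $L(H)=\mathbb F_2[Y^H]$.

For $B\subset H$, let $U_B$ be the image of $L_B\cap L^H$ in $L(H)$. By Step 1, it is spanned by the points $y\in Y^H$ with $\psi_y|_B=0$. So for every family of subgroups $B\subset H$, the dimension of $\bigcap U_B$ counts the points of $Y^H$ whose multiplier vanishes on all members of the family.

An alternating $\bZ/2$-valued form is determined by the set of subgroups on which it vanishes. By inclusion and exclusion, we therefore recover the numbers
\[
n(H,\psi)=\#\{y\in Y^H:\ \psi_y|_H=\psi\}.
\]

\textbf{Step 3.} Let $m(H,\psi)$ be the number of orbits of type $(H,\psi)$. Then
\[
n(H,\psi)=\sum_{H'\supset H,\ \psi'|_H=\psi}|A/H'|\,m(H',\psi').
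\]
Descending induction on $H$ determines all the $m(H,\psi)$.
\end{proof}

\subsection{K-theory with coefficients}
Let $\cK$ be the following additive category. Its objects are finite-dimensional semisimple algebras with an action of $A$. The group $\Hom_\cK(R,R')$ is the Grothendieck group of finite-dimensional equivariant $R'$-$R$-bimodules, and composition is the tensor product.

For an $A$-variety $X$, let $h_X(R)$ be the Grothendieck group of equivariant coherent sheaves on $X$ with a right action of $R$. This is a contravariant additive functor on $\cK$. For a centrally extended set $Y$, put $h_Y=\Hom_\cK(-,R_Y)$.

On the algebra of functions on $A/B$, these functors take the values $K_0^B(X)$ and $K_0(\Sh^B(Y))$. The forgetful maps and the action of $A$ come from morphisms in $\cK$. So an isomorphism $h_X\cong h_Y$ makes $Y$ a finite model of $X$, and the same holds over $\bZ_2$.

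\begin{lem}\label{sum}
For $A\subset Q_e$, there are isomorphisms $\bigoplus_\alpha h_{X_\alpha}\cong h_{\spr}\cong h_{Y_e}$.
\end{lem}

\begin{proof}
The functor \eqref{BM} and its inverse are given by equivariant kernels. They remain inverse equivalences on equivariant objects with an action of $R$, and they preserve the objects supported over $e$. By d\'evissage, the Grothendieck groups of these subcategories are $h_{\spr}(R)$ and $h_{Y_e}(R)$. This gives the second isomorphism.

For the first we use the splitting argument of \cite{BKK}. Let $\cB_\alpha$ be the intersection of $\spr$ with the $P$-orbit containing $X_\alpha$. Order the indices so that the unions $\cB_{\le\alpha}$ are closed. By \cite[Section 3]{DLP}, $\cB_\alpha$ is smooth and $T_e$ contracts it onto $X_\alpha$. The limit map $\pi_\alpha:\cB_\alpha\to X_\alpha$ is an equivariant vector bundle over each $A$-stable affine open set. By homotopy invariance \cite{Thomason}, $\pi_\alpha^*$ is an isomorphism on all K-groups of equivariant coherent $R$-modules.

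Let $\Gamma_\alpha\subset\cB_{\le\alpha}\times X_\alpha$ be the closure of the graph of $\pi_\alpha$, with projections $p_1,p_2$. Since $X_\alpha$ is smooth, $Rp_{1*}Lp_2^*$ preserves bounded coherent complexes. Its restriction to $\cB_\alpha$ is $\pi_\alpha^*$. So the restriction from $\cB_{\le\alpha}$ to $\cB_\alpha$ is split surjective on $K_0$ and $K_1$, naturally in $R$. The localization sequence now gives
\[
h_{\cB_{\le\alpha}}\cong h_{\cB_{<\alpha}}\oplus h_{X_\alpha},
\]
and we conclude by induction.
\end{proof}

\begin{lem}\label{local}
If $O$ is a single centrally extended orbit, then $\End(h_O)\otimes\bZ_2$ is a local ring.
\end{lem}

\begin{proof}
Let $O$ have type $(H,\psi)$. By Yoneda's lemma, $\End(h_O)$ has a basis given by the simple equivariant sheaves on $O\times O$. This set has $|A/H|$ orbits. Each is the graph of a bijection, and has stabilizer $H$ and trivial multiplier. So there are $|A|$ simple objects, and all are invertible under convolution. Thus $\End(h_O)$ is the group ring of a group of order $|A|$. The group ring of a $2$-group over $\bZ_2$ is local.
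\end{proof}

\subsection{The decomposition of $Y_e$}
\begin{thm}\label{models}
Let $A\subset Q_e$ be an elementary abelian $2$-group. There is a decomposition $Y_e=\bigsqcup_\alpha Y_\alpha$ into $A$-stable subsets with the following properties.
\begin{enumerate}
\item For each $\alpha$, there are $A$-equivariant injections $K_0(\Sh^B(Y_\alpha))\to K_0^B(X_\alpha)$, $B\subset A$, that commute with the forgetful maps and have finite cokernels of odd order.
\item Every finite model of $X_\alpha$ is isomorphic to $Y_\alpha$.
\item The set $Y_e$ is the unique finite model of $\spr$ and of $\fix$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{sum}, we have
\[
\bigoplus_\alpha h_{X_\alpha}\otimes\bZ_2\cong\bigoplus_{O\subset Y_e}h_O\otimes\bZ_2,
\]
where $O$ runs over the orbits. By Lemma \ref{local}, the summands on the right have local endomorphism rings. The Krull--Schmidt theorem allows us to distribute the orbits among sets $Y_\alpha$ so that $h_{Y_\alpha}\otimes\bZ_2\cong h_{X_\alpha}\otimes\bZ_2$. (For a similar use of this theorem for motives, see \cite{CM}.)

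The values of all these functors are free abelian groups of finite rank, being summands of values of $h_{Y_e}$. By Yoneda's lemma, the isomorphism above is an element of $h_{X_\alpha}(R_{Y_\alpha})\otimes\bZ_2$. Choose an integral element congruent to it modulo $2$. The resulting morphism $h_{Y_\alpha}\to h_{X_\alpha}$ is bijective modulo $2$, which proves Part 1.

Parts 2 and 3 follow from Part 1, Lemma \ref{sum} and Proposition \ref{unique}.
\end{proof}

\begin{rem}\label{Qe}
Take $A=A_e$. This group surjects onto the component group of $Q_e$, so each $Y_\alpha$ is $Q_e$-stable. Its $Q_e$-centrally extended structure is determined by the $A_e$-structure \cite[Sections 2 and 9]{Hoang}.
\end{rem}

\section{Exceptional collections in type A}

\subsection{Setting}
Fix a finite quiver without oriented cycles. A representation is \emph{thin} if it has dimension at most one at each vertex. Let
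\[
M=M_1\oplus\dots\oplus M_k
\]
be a sum of nonzero thin representations, and assume that $\Ext^1(M,M)=0$.

A \emph{diagram} is a sequence $N^1\to\dots\to N^n$ of representations. Let $\uM$ be the constant diagram with value $M$. Let $X$ be the projective scheme of subdiagrams of $\uM$ with prescribed dimension vectors. In other words, $X$ parametrizes flags of subrepresentations of $M$, with repetitions allowed.

\begin{thm}\label{quiver}
The scheme $X$ is smooth, and $D^b(X)$ has a full exceptional collection.
\end{thm}

\begin{cor}\label{typeA}
For every nilpotent $e\in\mathfrak{gl}(V)$, each $X_\alpha$ has a full exceptional collection compatible with $Q_e$.
\end{cor}

\begin{proof}
The $T_e$-weight spaces $V_i$ and the maps $e:V_i\to V_{i+2}$ form a quiver representation $M$. Its Jordan blocks are thin. The group $\Ext^1(M,M)$ is the cokernel of $\operatorname{ad}e:\fg_0\to\fg_2$, which is zero. The variety $X_\alpha$ is a variety of flags of subrepresentations of $M$, so Theorem \ref{quiver} applies. The group $Q_e$ is connected, so it preserves every exceptional object up to isomorphism.
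\end{proof}

The rest of this section proves Theorem \ref{quiver}. We begin with a vanishing statement that is standard for quiver Grassmannians (see \cite{CEFR}).

\begin{lem}\label{ext}
For subdiagrams $N,N'\subset\uM$, we have $\Ext^m(N,\uM/N')=0$ for $m>0$.
\end{lem}

\begin{proof}
The maps in $N$ are injective. So $N$ is an iterated extension of diagrams of the form $(0,\dots,0,C,\dots,C)$. If $C$ first occurs in position $p$, the Ext groups from this diagram to a diagram $L$ are $\Ext^m(C,L^p)$. Hence $\Ext^m(N,-)=0$ for $m\ge2$.

It follows that $\Ext^1(N,\uM/N')$ is a quotient of $\Ext^1(N,\uM)=\Ext^1(N^n,M)$. The latter is a quotient of $\Ext^1(M,M)=0$.
\end{proof}

So $X$ is smooth, with tangent space $\Hom(N,\uM/N)$ at $N$. From now on $\cN$ denotes the tautological diagram on $X$. We write $\cN^p_a$ for its component in position $p$ at the vertex $a$.

The Ext groups between diagrams $N$ and $L$ are computed by a functorial complex with three terms. Each term is a sum of spaces $\Hom(N^p_a,L^q_b)$. So for a fixed $L=\uM/N'$, Lemma \ref{ext} has the following consequence.
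\begin{equation}\label{resolution}
\parbox{0.8\textwidth}{The sheaf $\cH om(\cN,L)$ is a vector bundle, and its dual has a finite resolution by direct sums of the bundles $\cN^p_a$.}
\end{equation}

The torus $T=(\bC^\times)^k$ acts on $X$ by scaling the summands $M_i$. Let $t_i$ be its basic characters, and write $t^\nu=\prod t_i^{\nu_i}$ and $|\nu|=\sum\nu_i$. Put $\cD=D^b_T(X)$. The scalar subgroup of $T$ acts trivially on $X$, so $\cD$ is the direct sum of its weight subcategories. We call this weight the \emph{degree}.

\subsection{Fixed loci of a one-parameter subgroup}\label{fixedloci}
Write $M=M'\oplus M_k$ and $T=T'\times\bC^\times$. Let $\sigma$ be the last factor. In this subsection and the next, \emph{weight} means $\sigma$-weight.

Since $M_k$ is thin, a subdiagram of $\underline{M_k}$ is determined by its dimensions. Let $N_1,\dots,N_r$ be the subdiagrams that occur as projections to $\underline{M_k}$ of points of $X$. We order them by decreasing total dimension. Let $S_s\subset X$ be the locus where the projection is $N_s$. Then $U_s=S_1\cup\dots\cup S_s$ is open, and $S_s$ is closed in it.

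The fixed locus of $\sigma$ is the disjoint union of the varieties
\[
F_s=\{N'\oplus N_s:\ N'\subset\underline{M'}\}.
\]
Each $F_s$ is a variety of the same kind as $X$, attached to $M'$. Let $\cN'$ be its tautological diagram. The stratum $S_s$ consists of the points whose limit under $\sigma(t)$, as $t\to\infty$, lies in $F_s$.

Put $L_s=\underline{M_k}/N_s$. The normal bundle of $S_s$ along $F_s$ is $\nu_s=\cH om(\cN',L_s)$, which has weight $1$. Let $c_s$ be its rank. Thinness gives $\Hom(N_s,L_s)=0$. Therefore
\begin{equation}\label{normal}
\cH om(\cN,L_s)|_{F_s}=\nu_s.
\end{equation}

For $C\in\cD$, let $C_{s,m}\in D^b_{T'}(F_s)$ be the part of weight $m$ of the derived restriction $C|_{F_s}$. Order the pairs $\ell=(m,s)\in\bZ\times\{1,\dots,r\}$ lexicographically, and let $\ell^-$ be the predecessor of $\ell$. We define two full subcategories of $\cD$.
\begin{itemize}
\item $C\in\cD_{\le\ell}$ if the weights of $C|_{F_u}$ are at most $m+c_u$ for $u\le s$, and at most $m+c_u-1$ for $u>s$.
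\item $C\in\cD_{\ge\ell}$ if the weights of $C|_{F_u}$ are at least $m+1$ for $u<s$, and at least $m$ for $u\ge s$.
\end{itemize}
Put $\cD_\ell=\cD_{\le\ell}\cap\cD_{\ge\ell}$.

The following is \cite[Theorem 2.10 and Amplification 2.11]{HL}. We apply it with empty semistable locus and with the one-parameter subgroup $\sigma^{-1}$ on every stratum. See also \cite{BFK}.

\begin{pro}\label{HL}
Let $\ell=(m,s)$.
\begin{enumerate}
\item There is a semiorthogonal decomposition $\cD=\langle\cD_{\ge\ell},\cD_{\le\ell^-}\rangle$. In particular $\Hom_\cD(\cD_{\le\ell^-},\cD_{\ge\ell})=0$.
\item The functor $C\mapsto C_{s,m+c_s}$ is an equivalence $\cD_\ell\to D^b_{T'}(F_s)$. Its inverse has the form $E\mapsto t_k^m\St_s(E)$. On $U_s$, the object $\St_s(E)$ is the direct image of the pullback of $t_k^{c_s}E$ to $S_s$.
\end{enumerate}
\end{pro}

The functors $\St_s$ are categorical analogues of the stable envelopes of Maulik and Okounkov \cite{MO}. We will use two consequences of the proposition. First, each $C\in\cD_{\le\ell}$ fits into a triangle
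\begin{equation}\label{peel}
C'\to C\to t_k^m\St_s(C_{s,m+c_s}),\qquad C'\in\cD_{\le\ell^-}.
\end{equation}
Second, the self-intersection formula for $S_s$ gives
\begin{equation}\label{bottom}
\St_s(E)_{s,0}\cong E\otimes\det\nu_s^*[c_s].
\end{equation}

\subsection{Polynomial objects}
Let $\cP_j(X)\subset\cD$ be the thick subcategory generated by the tensor products of $j$ factors, each of which is a bundle $\cN^p_a$ or a character $t_i$. Its objects have degree $j$. We put $\cP_j(X)=0$ for $j<0$, and $\cP(X)=\bigoplus_j\cP_j(X)$.

This subcategory is closed under tensor products. Its definition does not depend on the order of the $M_i$. Since $\cN|_{F_s}=\cN'\oplus N_s$, every $C\in\cP_j(X)$ satisfies
\begin{equation}\label{restrict}
C_{s,m}\in\cP_{j-m}(F_s),\qquad C_{s,m}=0\ \text{ for } m<0.
\end{equation}

The next proposition is the key step. It can be viewed as a categorical version of the fact that Schubert classes have homogeneous polynomial representatives.

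\begin{pro}\label{key}
If $E\in\cP_j(F_s)$, then $\St_s(E)\in\cP_{j+c_s}(X)$.
\end{pro}

\begin{proof}
We argue by induction on $d=j+c_s$, and for fixed $d$ by descending induction on $s$. We may assume that $E$ is a product of $j$ factors $\cN'^p_a$ and $t_i$ with $i<k$. Let $\widetilde E$ be the corresponding product on $X$, with $\cN$ in place of $\cN'$. Then $\widetilde E_{s,0}=E$.

\textbf{Step 1.} We construct a polynomial object with the correct part of weight $0$ on $F_s$.

The bundle $\cH=\cH om(\cN,L_s)$ has rank $c_s$ by \eqref{normal}. The composition $\cN\to\uM\to L_s$ is an invariant section of $\cH$. It vanishes exactly where the projection of $N$ is contained in $N_s$. Let $K$ be its Koszul complex, and put
\[
C=t_k^{c_s}K\otimes\widetilde E.
\]
By \eqref{resolution}, $t_k\cH^*\in\cP_1(X)$. The terms of $t_k^{c_s}K$ are $t_k^{c_s-a}\Lambda^a(t_k\cH^*)$, and exterior powers are summands of tensor powers. Hence $C\in\cP_d(X)$.

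For $u<s$ the section has no zeros on $F_u$, so $C|_{F_u}=0$. Together with \eqref{restrict}, this gives $C\in\cD_{\ge(0,s)}$. On $F_s$ the section is zero, so \eqref{normal} gives
\begin{equation}\label{Cbottom}
C_{s,0}\cong E\otimes\det\nu_s^*[c_s].
\end{equation}

\textbf{Step 2.} We remove the higher components of $C$.

Suppose that $C\in\cD_{\le\ell}$ with $\ell=(m,u)>(0,s)$. This holds for all large $\ell$. Consider the triangle \eqref{peel}. By \eqref{restrict}, we have $C_{u,m+c_u}\in\cP_{d-m-c_u}(F_u)$. Either $m>0$, or $m=0$ and $u>s$. In both cases the induction hypothesis shows that the third term of the triangle lies in $\cP_d(X)$.

The third term also lies in $\cD_{\ge\ell}$. So it belongs to $\cD_{\ge(0,s)}$ and has only positive weights on $F_s$. Therefore $C'$ again lies in $\cP_d(X)\cap\cD_{\ge(0,s)}$ and satisfies \eqref{Cbottom}. We replace $C$ by $C'$ and $\ell$ by $\ell^-$.

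After finitely many steps, we obtain an object of $\cP_d(X)\cap\cD_{(0,s)}$ that satisfies \eqref{Cbottom}. By Proposition \ref{HL} and \eqref{bottom}, it is $\St_s(E)$.
\end{proof}

\begin{cor}\label{sod}
\leavevmode
\begin{enumerate}
\item The category $\cP_j(X)$ has a semiorthogonal decomposition with components $t_k^m\St_s(\cP_{j-m-c_s}(F_s))$, where $m\ge0$ and $1\le s\le r$.
\item There are finitely many objects $E_x\in\cP_{d_x}(X)$ with the following property. For every $j$, the objects $t^\nu E_x$ with $\nu\in\bZ_{\ge0}^k$ and $|\nu|+d_x=j$, suitably ordered, form a full exceptional collection in $\cP_j(X)$.
\end{enumerate}
\end{cor}

\begin{proof}
An object of $\cP_j(X)$ lies in $\cD_{\ge(0,1)}$ by \eqref{restrict}. Apply \eqref{peel} repeatedly. By \eqref{restrict} and Proposition \ref{key}, each third term belongs to one of the listed components, and each first term remains in $\cP_j(X)$. The process ends in $\cD_{\le(0,1)^-}\cap\cD_{\ge(0,1)}=0$. This proves Part 1.

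Part 2 follows from Part 1 by induction on $k$. For $k=0$, the variety $X$ is a point or is empty.
\end{proof}

\subsection{Forgetting the torus action}
Let $\cP_j^+\subset\cP_j(X)$ be the subcategory generated by $t_1\cP_{j-1}(X),\dots,t_k\cP_{j-1}(X)$. It is generated by the members with $\nu\ne0$ of the collection in Corollary \ref{sod}. Mutating the remaining members past these, we obtain
\[
\cP_j(X)=\langle\cP_j^+,\cW_j\rangle,
\]
where $\cW_j$ is the left orthogonal of $\cP_j^+$. The category $\cW_j$ has a full exceptional collection indexed by the $x$ with $d_x=j$.

\begin{lem}\label{weights}
Let $C\in\cW_j$ and $C'\in\cP(X)$. If $\nu\in\bZ^k$ has a positive coordinate, then $\Ext^\bullet_\cD(C,t^\nu C')=0$.
\end{lem}

\begin{proof}
The categories $\cP(X)$ and $\cW_j$ do not depend on the order of the $M_i$. So we may assume that $\nu_k>0$.

By Part 1 of Corollary \ref{sod}, there is a triangle $C_0\to C\to C_1$ with
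\[
C_0\in\cD_{\le(0,r)},\qquad C_1\in t_k\cP_{j-1}(X)\subset\cD_{\ge(1,1)}.
\]
Since $C\in\cW_j$, the map $C\to C_1$ is zero. So $C_1$ is a summand of $C_0[1]$. By Proposition \ref{HL}, $\Hom_\cD(C_0[1],C_1)=0$, and hence $C_1=0$.

Thus $C\in\cD_{\le(0,r)}$. On the other hand, $t^\nu C'\in\cD_{\ge(1,1)}$ by \eqref{restrict}. Proposition \ref{HL} gives the vanishing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quiver}]
Let $C\in\cW_j$ and $C'\in\cW_{j'}$. The non-equivariant Ext groups are
\[
\Ext^\bullet_X(C,C')=\bigoplus_{\nu\in\bZ^k}\Ext^\bullet_\cD(C,t^\nu C').
\]
A summand can be nonzero only if $|\nu|=j-j'$, by comparing degrees. It also requires $\nu_i\le0$ for all $i$, by Lemma \ref{weights}. So the sum vanishes if $j>j'$. If $j=j'$, only $\nu=0$ contributes. Therefore the collections in $\cW_0,\cW_1,\dots$, listed in this order, form an exceptional collection in $D^b(X)$.

Forgetting the $T$-action identifies $t_i\cP_{j-1}(X)$ with $\cP_{j-1}(X)$. By induction on $j$, the subcategory generated by our collection contains the image of every $\cP_j(X)$. In particular, it contains all nonnegative powers of $\bigotimes_{p,a}\det\cN^p_a$, the dual of an ample line bundle. So its right orthogonal is zero. Since it is admissible, it is all of $D^b(X)$.
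\end{proof}

\begin{exa}
For the quiver with one vertex and $X=\bP^{k-1}$, the objects $E_x$ are twisted structure sheaves of a flag of coordinate subspaces. The category $\cW_j$ is generated by the $j$-th exterior power of the tautological quotient bundle.
\end{exa}

\section{The geometry of $\fix$ when almost all parts are equal}
Let $\fg$ be $\mathfrak{sp}(V)$ or $\mathfrak{so}(V)$. We call a smooth projective $Q_e$-variety \emph{good} if it has a full exceptional collection compatible with $Q_e$. The empty variety is good.

\begin{thm}\label{hook}
Suppose that the symplectic parts of $\lambda$ are equal, and that the orthogonal parts are equal with at most one exception. Then each $X_\alpha$ is good. Its categorical finite model is $Y_\alpha$, and the union of these models is $Y_e$.
\end{thm}

We follow the strategy of \cite[Section 8]{Hoang}, which builds $X_\alpha$ from simpler varieties. We use three operations on equivariant bundles over a good variety $B$.
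\begin{enumerate}
\item The projectivization of a vector bundle is good \cite{Orlov1}.
\end{enumerate}
Next, let $\cE'$ be a bundle of rank $m$ on $B$. Let $s$ be a semi-invariant section of $\cE'$ whose zero scheme $Z$ is smooth, of codimension $m$, and good.
\begin{enumerate}
\item[2.] The variety of lines in $\cE'$ containing $s$ is the blow-up of $B$ along $Z$. It is good \cite{Orlov1}.
\item[3.] The variety of lines in $\cE'^*$ killed by $s$ is good. Indeed, its derived category has a semiorthogonal decomposition into $D^b(Z)$ and $m-1$ copies of $D^b(B)$ \cite[Proposition 2.10]{Orlov2}.
\end{enumerate}
In each case the embedding functors commute with $Q_e$, which gives the compatibility.

\subsection{Towers of subbundles}
The weights of $T_e$ split $V$ into an even part and an odd part. Accordingly, $X_\alpha$ is a product of two varieties, one for the orthogonal parts of $\lambda$ and one for the symplectic parts. A product of good varieties is good. So we may assume that all weights have the same parity $\epsilon\in\{0,1\}$.

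Put $E=V_{-\epsilon}$, and equip it with the form $(u,u')=\langle e^\epsilon u,u'\rangle$. This form is nondegenerate. It is symmetric for orthogonal parts and alternating for symplectic parts. The dimension $k$ of $E$ is the number of parts. The subspaces $E_j=e^jV_{-\epsilon-2j}$ form a decreasing chain of nondegenerate $Q_e$-stable subspaces of $E$.

Let $\IFl_d(E)$ be the variety of isotropic flags $0=I^0\subset I^1\subset\dots\subset I^d$, with $\dim I^c=c$. A \emph{tower} is a variety with a list of subbundles of $E\otimes\cO$, defined inductively as follows.
\begin{itemize}
\item The variety $\IFl_d(E)$ is a tower. Its list consists of the $I^c$ and the $(I^c)^\perp$.
\item If $X'$ is a tower and $\cF'\subsetneq\cG$ are on its list, then $\bP(\cG/\cF')$ is a tower. We add to the list the tautological bundle $\cF$ with $\cF'\subset\cF\subset\cG$.
\end{itemize}
Let $\cF$ be on the list of a tower $X$, and let $v\in E$. We write $X[v\in\cF]$ and $X[\cF\perp v]$ for the closed subschemes defined by these conditions.

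\begin{lem}\label{towers}
If all parts of $\lambda$ are equal, then $X_\alpha$ is a tower.

Suppose that the parts are orthogonal, and equal with exactly one exception. Then $X_\alpha$ is an iterated equivariant projective bundle over the variety underlying some $X[v\in\cF]$ or $X[\cF\perp v]$. Here $v$ is a non-isotropic vector spanning a $Q_e$-stable line.
\end{lem}

\begin{proof}
Extend a point of $X_\alpha$ to a complete self-dual flag in $V$, and intersect it with the weight spaces (compare \cite[Section 8.2]{Hoang}). By duality, the point is determined by the resulting complete flags $F_j^\bullet$ of the spaces $E_j$. The flags that arise are described by two sets of conditions, both depending only on $\alpha$.
\begin{enumerate}
\item We have $F_{j+1}^a\subset F_j^{h_j(a)}$, for nondecreasing functions $h_j$.
\item For some $d$, the space $F_0^d$ is isotropic, and $F_0^b\subset(F_0^{g(b)})^\perp$ for $b>d$. Here $g$ is nonincreasing and $g(b)\le d$.
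\end{enumerate}
The first set expresses stability under $e:V_{-\epsilon-2j-2}\to V_{-\epsilon-2j}$. The second expresses self-duality of $F_0^\bullet$ if $\epsilon=0$, and stability under $e:V_{-1}\to V_1$ if $\epsilon=1$.

Start with $I^c=F_0^c$ for $c\le d$. Choose the remaining subspaces one at a time, by increasing $j$ and then by increasing dimension. As long as $E_j=E$, each choice is a step in the construction of a tower. This proves the first assertion.

In the second case, let $E_r$ be the last space equal to $E$. Then $E_{r+1}$ is $\bC v$ or $v^\perp$, with $v$ as in the statement. If $E_{r+1}=\bC v$, the next condition is $v\in F_r^{h_r(1)}$. If $E_{r+1}=v^\perp$, we continue the tower by choosing $F_{r+1}^1,\dots,F_{r+1}^{k-1}$ in $E$, and then impose $F_{r+1}^{k-1}\perp v$. Every later space $E_j$ equals $E_{r+1}$ or $0$. So the later choices are projective bundles.
\end{proof}

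\subsection{Base cases and reductions}
If the form is alternating, $\IFl_d(E)$ is an iterated projective bundle, so every tower is good. From now on the form is symmetric.

\begin{lem}\label{base}
The variety $\IFl_d(E)$ is good. So is its subvariety $\{I^c\perp v\}$, if $v$ is non-isotropic and spans a $Q_e$-stable line.
\end{lem}

\begin{proof}
Choose $I^1,I^2,\dots$ in turn. At each step the base $B$ carries an isotropic subbundle $I$ of $W\otimes\cO$, where $W$ is $E$ or $v^\perp$. The next variety is the smooth quadric bundle of isotropic lines in $I^\perp/I$, with the orthogonal complement taken in $W$.

Let $m$ be the rank of $I^\perp/I$. If $m\le1$ the quadric bundle is empty. Otherwise, by \cite[Theorem 4.2]{Kuznetsov}, its derived category has a semiorthogonal decomposition into $m-2$ copies of $D^b(B)$ and the category $D^b(B,\Cl_0(I^\perp/I))$ of modules over the even Clifford algebra.

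Let $S$ be a simple $\Cl(W)$-module, and let $S_I\subset S\otimes\cO$ be the subbundle annihilated by $I$. It is a fiberwise simple module over $\Cl(I^\perp/I)$. So $\Cl_0(I^\perp/I)$ is $\mathcal End(S_I)$ if $m$ is odd. If $m$ is even, it is $\mathcal End(S_I^+)\times\mathcal End(S_I^-)$, where $S_I^\pm$ are the half-spin summands.

The group $Q_e$ permutes these modules up to isomorphism. So the Clifford component consists of one copy, or two orthogonal copies, of $D^b(B)$, permuted by $Q_e$. The lemma follows by induction.
\end{proof}

\begin{lem}\label{reduction}
Let $v$ be as in Lemma \ref{base}, and let $\cF$ be on the list of a tower $X$. Then $X[v\in\cF]$ and $X[\cF\perp v]$ are empty or smooth of the expected codimension, and they are good.
\end{lem}

\begin{proof}
The two schemes are the fibers over $v$ of the maps to $E$ from the total spaces of $\cF$ and $\cF^\perp$. These maps are equivariant for $O(E)\times\bC^\times$, and the orbit of $v$ is open. Generic smoothness gives the first assertion.

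We prove the second by induction on the height of the tower. Suppose that $X=\IFl_d(E)$. The conditions $v\in I^c$ and $(I^c)^\perp\perp v$ have no solutions. The other two conditions both say that $I^c\perp v$. So Lemma \ref{base} applies.

Now let $X=\bP(\cG/\cF')$ over $X'$. If $\cF$ is pulled back from $X'$, both schemes are projective bundles over the corresponding schemes for $X'$. Otherwise $\cF$ is the new tautological bundle, and there are two cases.
\begin{itemize}
\item On $X'[v\in\cG]$, the vector $v$ defines a section of $\cG/\cF'$ with zero scheme $X'[v\in\cF']$. The scheme $X[v\in\cF]$ is the variety of lines containing this section. Operation 2 applies.
\item On $X'[\cF'\perp v]$, the vector $v$ defines a section of $(\cG/\cF')^*$ with zero scheme $X'[\cG\perp v]$. The scheme $X[\cF\perp v]$ is the variety of lines killed by this section. Operation 3 applies.
\end{itemize}
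In both cases, the zero scheme is smooth of the required codimension by the first assertion. The base and the zero scheme are good by induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hook}]
Lemmas \ref{towers}, \ref{base} and \ref{reduction} show that $X_\alpha$ is good. Its categorical finite model is a finite model, so it is isomorphic to $Y_\alpha$ by Theorem \ref{models} and Remark \ref{Qe}.
\end{proof}

The orthogonal and symplectic parts were treated separately. So the conclusion also holds if one of the two subpartitions satisfies our hypothesis and the other has at most four parts, by \cite[Section 7.4]{Hoang}.

\section{Open problems for general nilpotent elements}
Two problems remain in types B, C and D.

The first is the existence of an integral finite model of each $X_\alpha$. By Theorem \ref{models}, this is now the entire content of Hoang's conjecture. The candidate $Y_\alpha$ is unique, and Proposition \ref{unique} reads it off from the equivariant K-groups of $X_\alpha$. What is missing is a choice of the maps in Theorem \ref{models} with trivial cokernels. The Krull--Schmidt argument does not supply one, because the rings in Lemma \ref{local} are local only over $\bZ_2$.

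The second is assertion (E) for every $\lambda$, which would solve the first problem. The proof in Section 3 needs a torus that scales each row separately and contains the scalars. These one-parameter subgroups give the inequalities of Lemma \ref{weights}, and the scalars turn them into semiorthogonality. A symplectic or orthogonal form destroys this torus. We do not have a substitute for it.

\begin{thebibliography}{99}
\bibitem{BFK} M. Ballard, D. Favero, L. Katzarkov, \emph{Variation of geometric invariant theory quotients and derived categories}, J. Reine Angew. Math. 746 (2019).
\bibitem{BKK} R. Bezrukavnikov, I. Karpov, V. Krylov, \emph{A geometric realization of the asymptotic affine Hecke algebra}, arXiv:2312.10582.
\bibitem{BM} R. Bezrukavnikov, I. Mirkovi\'c, \emph{Representations of semisimple Lie algebras in prime characteristic and the noncommutative Springer resolution}, Ann. of Math. 178 (2013).
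\bibitem{Broue} M. Brou\'e, \emph{On Scott modules and $p$-permutation modules: an approach through the Brauer morphism}, Proc. Amer. Math. Soc. 93 (1985).
\bibitem{CEFR} G. Cerulli Irelli, F. Esposito, H. Franzen, M. Reineke, \emph{Cell decompositions and algebraicity of cohomology for quiver Grassmannians}, arXiv:1804.07736.
\bibitem{CM} V. Chernousov, A. Merkurjev, \emph{Motivic decomposition of projective homogeneous varieties and the Krull--Schmidt theorem}, Transform. Groups 11 (2006).
\bibitem{DLP} C. De Concini, G. Lusztig, C. Procesi, \emph{Homology of the zero-set of a nilpotent vector field on a flag manifold}, J. Amer. Math. Soc. 1 (1988).
\bibitem{Elagin} A. Elagin, \emph{Semiorthogonal decompositions of derived categories of equivariant coherent sheaves}, Izv. Math. 73 (2009).
\bibitem{HL} D. Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. 28 (2015); arXiv:1203.0276.
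\bibitem{Hoang} D. K. Hoang, \emph{Geometry of the fixed points loci and discretization of Springer fibers in classical types}, arXiv:2405.10105.
\bibitem{Kapranov} M. Kapranov, \emph{On the derived categories of coherent sheaves on some homogeneous spaces}, Invent. Math. 92 (1988).
\bibitem{Kuznetsov} A. Kuznetsov, \emph{Derived categories of quadric fibrations and intersections of quadrics}, Adv. Math. 218 (2008).
\bibitem{Lusztig} G. Lusztig, \emph{Discretization of Springer fibres}, arXiv:1712.07530.
\bibitem{MO} D. Maulik, A. Okounkov, \emph{Quantum groups and quantum cohomology}, Ast\'erisque 408 (2019).
\bibitem{Orlov1} D. Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Izv. Ross. Akad. Nauk Ser. Mat. 56 (1992).
\bibitem{Orlov2} D. Orlov, \emph{Triangulated categories of singularities and equivalences between Landau--Ginzburg models}, Sb. Math. 197 (2006).
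\bibitem{SvdK} A. Samokhin, W. van der Kallen, \emph{Highest weight category structures on $\mathrm{rep}(B)$ and full exceptional collections on generalized flag varieties over $\bZ$}, arXiv:2407.13653.
\bibitem{Thomason} R. Thomason, \emph{Algebraic K-theory of group scheme actions}, Ann. of Math. Stud. 113 (1987).
\end{thebibliography}

\end{document}
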